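# On a Conjecture of Buisine–Casini–Martinek

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buisine, Casini and Martinek conjectured that a spatially positive partition function, obtained by deleting terms from that of a modular invariant rational conformal field theory, always belongs to a consistent model. We prove this for all unitary Virasoro minimal models, for $SU(2)$ at every level, and whenever the chiral algebras are maximal. We then show that it fails for a chiral algebra with $c=1$, and that no necessary condition expressed through the $S$ and $T$ matrices can repair it.

## §1. Introduction

We begin by fixing terminology. A *chiral algebra* is a completely rational conformal net. Take a left and a right chiral algebra, with unitary modular categories $\mathcal C_L,\mathcal C_R$ and unitary $S$ matrices $S^L,S^R$. The vacuum sector is labelled $0$.

A *model* is an irreducible local two-dimensional extension of this pair. It has a matrix $M$, where $M_{ij}$ is the multiplicity of the sector $i\boxtimes j$. We call a matrix *consistent* if it belongs to a model. Put
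$$\widehat M=S^LM(S^R)^* .$$
A model is modular invariant if $\widehat M=M$. Many models are not, but their matrices are always *spatially positive*, meaning that all entries of $\widehat M$ are non-negative.

Write $M\sqsubseteq M'$ if $M\neq0$ and $M_{ij}\in\{0,M'_{ij}\}$ for all $i,j$. The following conjecture of [BCM] would allow one to certify consistency without any knowledge of operator products.

**Conjecture.** *A matrix $M$ is consistent provided that*

(i) *$M$ is spatially positive, and*

(ii) *$M\sqsubseteq M'$ for the matrix $M'$ of some modular invariant model.*

The wording of (i) is ours. The final answer does not depend on it, by Cor. 3.6.

Inconsistent modular invariant matrices are well known (cf. [D2], [K]), and $S,T$ do not determine a modular category [MS]. Such matrices do not test the conjecture. Indeed $\widehat M_{00}$ is strictly increasing in each entry of $M$, so a modular invariant $M$ satisfying (ii) equals $M'$. The two-dimensional nets with $c<1$ are classified in [KL2], but there the existence of the model is assumed, whereas here it is the desired conclusion.

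We settle the conjecture as follows.

- It holds for the Virasoro nets with $c<1$ and for $SU(2)_k$, for every ADE invariant (Th. 3.2). In these cases $M$ even belongs to a submodel of the given model.
- It fails at $c=1$, for a matrix with only two non-zero entries (Th. 3.3).
- It remains false if (i) is replaced by any necessary condition on $S,T,M,M'$ (Th. 3.5 and Cor. 3.6).

In §2 we attach a probability measure to a spatially positive matrix and study the case of equality in the Cauchy–Schwarz inequality (Lemma 2.1). We also show that a finer positivity condition, formulated with topological defects, characterizes submodels exactly (Prop. 2.2). This gives the conjecture when $M'$ is a permutation matrix (Cor. 2.3). The last two statements combine known facts with the classical argument of [KI] on idempotent probability measures, and we claim no novelty for the diagonal case. The main theorems are proved in §3.

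## §2. Preliminaries

### 2.1 Models and their matrices

Let $\mathcal Z=\mathcal C_L\boxtimes\mathcal C_R^{\rm rev}$. By [LR] and [CGGH], $M$ is consistent if and only if $\bigoplus M_{ij}\,i\boxtimes j$ carries the structure of a connected étale algebra in $\mathcal Z$. Submodels are étale subalgebras, and modular invariant models are Lagrangian algebras. We use three standard facts.

**(A)** The local modules over a connected étale algebra form a modular category. The linear map sending a local module to its underlying object intertwines the two $S$ matrices (§4 of [KO]). Applied to the unit module, this shows that consistent matrices are spatially positive.

**(B)** The largest subobject of a connected étale algebra lying in a given fusion subcategory is an étale subalgebra. In particular, the vacuum column of a consistent matrix is the class of a connected étale algebra in $\mathcal C_L$.

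**(C)** For a finite group $G$, the connected étale algebras in $\operatorname{Rep}G$ are the function algebras $\operatorname{Fun}(G/H)$ (§2 of [KO]).

We drop the superscripts on $S$ from now on. The characters of the fusion ring are $\chi_a(i)=S_{ai}/S_{a0}$. They satisfy $|\chi_a(i)|\le d_i=\chi_0(i)$. Since
$$\widehat M_{ab}=S_{a0}S_{b0}\sum_{i,j}M_{ij}\,\chi_a(i)\overline{\chi_b(j)},\tag{1}$$
spatial positivity depends only on the fusion rings. From $\widehat MS=SM$ we also get
$$\sum_b\widehat M_{ab}S_{b0}=S_{a0}\sum_iM_{i0}\,\chi_a(i).\tag{2}$$

### 2.2 The measure of a spatially positive matrix

Let $M$ be a non-negative, spatially positive matrix with $M_{00}=1$. Define
$$\lambda_i=\sum_e\langle i\bar i,e\rangle M_{e0},\qquad \rho_j=\sum_e\langle j\bar j,e\rangle M_{0e},\qquad m(i)=\sum_jM_{ij}d_j,$$
and extend $m$ linearly to the left fusion ring. Call the entry $(i,j)$ *tight* if $M_{ij}=\lambda_i=\rho_j$.

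The next lemma locates the support of a positive measure from a case of equality, a device also used in Prop. 3.1 of [X2].

**Lemma 2.1.**

(1) *$M_{ij}^2\le\lambda_i\rho_j$.*

(2) *If $(i,j)$ is tight, then $\chi_a(i)=\chi_b(j)$ whenever $\widehat M_{ab}>0$. In particular $d_i=d_j$.*

(3) *If $(i,j)$ is tight and $e$ lies in the fusion subcategory generated by $i$, then $m(ef)=d_e\,m(f)$ for all $f$.*

(4) *If $g,h$ are invertible and $M_{gh}=1$, then $M_{gi,hj}=M_{ij}$ for all $i,j$.*

*Proof.* Put $\mu(a,b)=S_{a0}\widehat M_{ab}S_{b0}\ge0$. Unitarity of $S$ gives
$$M_{ij}=\sum_{a,b}\mu(a,b)\,\overline{\chi_a(i)}\,\chi_b(j).\tag{3}$$
Thus $\mu$ is a probability measure. The functions $\chi_a(i)$ and $\chi_b(j)$ have squared norms $\lambda_i$ and $\rho_j$ in $L^2(\mu)$, and their inner product is $M_{ij}$. This proves (1).

For a tight entry the difference of these functions has norm zero. Since $\mu(0,0)>0$, we obtain (2).

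Ad (3): We have $m(f)=\sum_a\overline{S_{af}}\,\widehat M_{a0}/S^R_{00}$. Hence $m$ is a linear combination of the characters $\overline{\chi_a}$ with $\widehat M_{a0}>0$. By (2), each of them takes the value $d_i$ at $i$, and so the value $d_i^n$ at $i^n$. Equality in the triangle inequality gives $\chi_a(e)=d_e$ for every simple $e\prec i^n$. This proves (3).

Ad (4): The entry $(g,h)$ is tight. Hence $\overline{\chi_a(g)}\chi_b(h)=1$ on the support of $\mu$, and we apply formula (3). ∎

### 2.3 Defects

Let $L$ be a modular invariant model with matrix $M'$. Its topological defects form the fusion category $\mathcal D$ of $L$-modules, and $\mathcal Z$ is the Drinfeld center of $\mathcal D$. Let $F:\mathcal Z\to\mathcal D$ be the forgetful functor and $I$ its adjoint. In this subsection $X,Y$ denote simple objects of $\mathcal Z$, and $S$ is the $S$ matrix of $\mathcal Z$.

By Th. 2.13 of [O], the irreducible representations of the fusion algebra $K(\mathcal D)$ are indexed by the simple $X\prec L$, with the following properties. The representation indexed by $X$ has dimension $M'_X$, and $F(Y)$ acts in it by the scalar $\chi_X(Y)$. If $\operatorname{tr}_X$ is its character, then its central projection is
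$$e_X=S_{0X}\sum_x\operatorname{tr}_X(x)\,\bar x,$$
where $x$ runs over the simple defects. Since $\sum_Xe_X=1$, the coefficient of the unit in any $u\in K(\mathcal D)$ is $\sum_XS_{0X}\operatorname{tr}_X(u)$.

The numbers $\operatorname{tr}_X(x)$ are the coefficients of the torus partition function with the defect $x$ inserted (cf. [PZ]). For $M\sqsubseteq M'$ with $M_{00}=1$ put
$$p_x=\sum_{X:\,M_X\ne0}S_{0X}\operatorname{tr}_X(x).$$
Since $\operatorname{tr}_X(F(Y))=M'_X\chi_X(Y)$, we have
$$\widehat M_Y=\sum_x\langle F(Y),x\rangle\,p_x.\tag{4}$$

**Proposition 2.2.** *$M$ is the matrix of a submodel of $L$ if and only if $p_x\ge0$ for every simple defect $x$.*

*Proof.* Let $\Pi=\sum_xp_x\bar x=\sum_{M_X\neq0}e_X$. For a fusion subcategory $\mathcal E\subset\mathcal D$ consider the projection
$$\Pi_{\mathcal E}=\frac1{\dim\mathcal E}\sum_{x\in\mathcal E}d_x\,x .$$

By Th. 4.10 of [DMNO], submodels $L_{\mathcal E}$ correspond bijectively to such subcategories, and the local $L_{\mathcal E}$-modules form the center of $\mathcal E$. For $x\in\mathcal E$, the induction of $x$ to this center has underlying object $I(x)$ (Prop. 2.1 of [SWY]). So (A) gives $S[L_{\mathcal E}]=I(\Pi_{\mathcal E})$.

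The coefficient of $Y$ in $I(\Pi_{\mathcal E})$ is the coefficient of the unit in $F(Y)\Pi_{\mathcal E}$, which is $\sum_XS_{YX}\operatorname{tr}_X(\Pi_{\mathcal E})$. Therefore $X$ has multiplicity $\operatorname{tr}_X(\Pi_{\mathcal E})$ in $L_{\mathcal E}$. It follows that $M$ is the matrix of $L_{\mathcal E}$ exactly when $\Pi=\Pi_{\mathcal E}$. This proves necessity.

Conversely, suppose that all $p_x\ge0$. Since $\Pi=\Pi^2=\Pi^*$, the support of $\Pi$ spans a fusion subcategory $\mathcal E$. Multiplication by $\Pi$ on $K(\mathcal E)$ is an idempotent matrix with strictly positive entries, so it has rank one by the Perron–Frobenius theorem. Its range contains both $\Pi$ and $\Pi_{\mathcal E}$. Hence these two projections are equal. ∎

By (4), spatial positivity tests only certain sums of the $p_x$. Note that (i) and (ii) imply $M_{00}=1$, because $M_{00}=\sum S_{a0}\widehat M_{ab}S_{b0}>0$.

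**Corollary 2.3.** *If $M'$ is a permutation matrix, then every spatially positive $M\sqsubseteq M'$ is the matrix of a submodel.*

*Proof.* For simple $i,i'\in\mathcal C_L$ we have
$$\langle F(i),F(i')\rangle=\sum_e\langle i\,\overline{i'},e\rangle M'_{e0}=\delta_{ii'}.$$
The permutation intertwines the $S$ matrices, so it preserves dimensions. Hence $\dim\mathcal D=\dim L=\dim\mathcal C_L$, and every simple defect is of the form $F(i)$. By (4) all $p_x$ are non-negative. ∎

## §3. The conjecture

### 3.1 Minimal models and $SU(2)$

In this subsection the two chiral algebras are equal, and are either $SU(2)_k$ or a Virasoro net with $c<1$.

Let $R$ be the fusion ring of $SU(2)_k$, with basis $0,\dots,k$. In the Virasoro case the Kac table involves two consecutive levels. Call the even one $k$ and the odd one $k'$. The fusion ring is then $P\otimes R$, where $P$ is the even part of the fusion ring of $SU(2)_{k'}$, and the two factors centralize each other. For $SU(2)_k$ we let $P$ be trivial. Sectors are written $(p,r)$.

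By [CIZ], $M'=1\otimes N$, where $N$ is a permutation matrix or one of the following. We abbreviate a character by its label.

$$\begin{aligned}
D_{\rm even}\ (4\mid k):\quad&\sum_{r\text{ even},\ r<k/2}|r+(k-r)|^2+2\,|k/2|^2,\\
E_7\ (k=16):\quad&|0+16|^2+|4+12|^2+|6+10|^2+|8|^2+(2+14)\,\bar8+8\,(\bar2+\overline{14}),\\
E_6\ (k=10):\quad&|0+6|^2+|3+7|^2+|4+10|^2,\\
E_8\ (k=28):\quad&|0+10+18+28|^2+|6+12+16+22|^2 .
\end{aligned}$$

In types $E_6$ and $E_8$, let $\ell$ be the vacuum column of $M'$ and let $\mathcal B$ be the corresponding extension of the left chiral algebra. The simple $\ell$-modules over $R$ are the vertices of the Dynkin diagram (cf. [KO], [KL1]).

To describe them, let $\Delta$ be the adjacency matrix and $o$ the end of a longest leg. Define
$$\alpha_0=o,\qquad \alpha_1=\Delta o,\qquad \alpha_{r+1}=\Delta\alpha_r-\alpha_{r-1}.$$
The vertex $x$ has underlying object $\sum_r\langle\alpha_r,x\rangle r$. The local vertices are the three ends for $E_6$, and the ends of the two longest legs for $E_8$. Their underlying objects are the blocks displayed above.

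**Lemma 3.1.** *Let $M\sqsubseteq M'$ be spatially positive, with $N$ of type $E_6$ or $E_8$. Suppose that the vacuum column of $M$ is not supported in $\{0,k\}$. Then it equals $\ell$, and $M$ is the restriction of a spatially positive matrix $\widetilde M\sqsubseteq\widetilde M'$. Here $\widetilde M'$ is the matrix of the same model with $\mathcal B$ as its left chiral algebra.*

*Proof.* The characters of $R$ are
$$u_n(r)=\frac{\sin\big((r+1)n\pi/(k+2)\big)}{\sin\big(n\pi/(k+2)\big)},\qquad 1\le n\le k+1 .$$

The first assertion is clear for $E_6$. For $E_8$, a vacuum column containing $28$ is invariant under $r\mapsto28-r$ by Lemma 2.1(4), so it equals $\ell$. The remaining candidates are $0+10$, $0+18$ and $0+10+18$. They take negative values under $u_4$, $u_2$ and $u_5$ respectively, which formula (2) forbids.

By formula (2) again, row $a$ of $\widehat M$ vanishes unless $\chi_a(\ell)\ne0$. So for fixed $p$ and $j$, the function $r\mapsto M_{(p,r),j}$ is a combination of those $u_n$ with $u_n(\ell)\ne0$.

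Expand $\ell_r=\langle\alpha_r,o\rangle$ in eigenvectors of $\Delta$. By orthogonality of the $u_n$, each of the characters just described has the form $r\mapsto\langle\alpha_r,\psi_n\rangle$ for an eigenvector $\psi_n$. Hence
$$M_{(p,r),j}=\langle\alpha_r,\psi\rangle$$
for some vector $\psi$ depending on $p$ and $j$.

This expression vanishes when $r$ lies in no block. For $E_6$, the vectors $\alpha_1,\alpha_2,\alpha_9$ are the three non-local vertices. For $E_8$, the vectors $\alpha_1,\dots,\alpha_5,\alpha_7$ span the same space as the six non-local vertices. None of these indices lies in a block. Thus $\psi$ is supported on the local vertices, and the columns of $M$ are constant on blocks.

The blocks are disjoint and multiplicity free, so $M$ is the restriction of some $\widetilde M\sqsubseteq\widetilde M'$. By (A), $\widehat M$ is the restriction of the transform of $\widetilde M$. By disjointness again, every entry of that transform occurs as an entry of $\widehat M$, and so is non-negative. ∎

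**Theorem 3.2.** *Let both chiral algebras be $SU(2)_k$, or let both be the same Virasoro net with $c<1$. If $M'$ is the matrix of a modular invariant model, then every spatially positive $M\sqsubseteq M'$ is the matrix of a submodel.*

*Proof.* By Cor. 2.3 we may assume that $N$ is one of the four displayed matrices.

Apply Lemma 3.1 on each side where its hypothesis holds, and replace the chiral algebra on that side by its extension. If both sides are replaced, then $M'$ becomes a permutation matrix and Cor. 2.3 applies. By symmetry we may therefore assume that the left side is unchanged.

We keep the notation $M'=1\otimes N$, and write $M_p$ for the diagonal block of $M$ indexed by $p\in P$. Below, "entry" means non-zero entry.

The vacuum row and column of $M$ are now supported in $\{0,k\}$, or in $\{0\}$ on an extended side. Hence $\lambda_{(p,r)}=1$, except that it may equal $2$ when $r=k/2$. The same holds for $\rho$. Consequently:

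- In types $E_6$ and $E_8$ every entry is tight.
- In type $D_{\rm even}$ every entry is tight, since an entry $2$ forces $\lambda=\rho=2$ by Lemma 2.1(1).
- In type $E_7$ an entry that is not tight involves the label $8$.

*Step 1. If some tight entry has $p\neq0$, then $M=1\otimes M_0$.*

The subcategory generated by $(p,r)$ contains $(2,0)$, and hence all of $P$. By Lemma 2.1(3), $m(q,0)>0$ for every $q\in P$. So row $(q,0)$ has an entry, in some column $(q,r')$.

This entry is tight. By Lemma 2.1(2), $r'$ is invertible and $\chi_a(q)^2=\chi_b(q)^2$ on the support of $\mu$. The squares
$$q^2=0+2+\dots+2\min(q,k'-q)$$
span $P$. Thus $\chi_a$ and $\chi_b$ agree on $P$ whenever $\mu(a,b)>0$. Formula (3) now gives
$$M_{(q,r),(q,s)}=\sum_{q'}\langle q^2,q'\rangle M_{(q',r),(0,s)}=(M_0)_{rs}.$$

*Step 2. If some tight entry has left label $(p,r)$ with $r\notin\{0,k\}$, then $M_0=N$. Moreover, either $M=1\otimes N$ or $M_q=0$ for all $q\ne0$.*

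Here the generated subcategory contains $(0,2)$. By Lemma 2.1(3),
$$m(q,s)=d_s\,m(q,0)\qquad\text{for all } q \text{ and all even } s.\tag{5}$$
In particular row $2$ of $N$ is non-zero, so the type is $D_{\rm even}$ or $E_7$. Then $m(0,0)\in\{1,2\}$.

In type $D_{\rm even}$ we have $m(0,k/2)\in\{0,2d_{k/2}\}$. In type $E_7$ we have $m(0,2)\in\{0,d_8\}$, and $d_8=2d_2$. In both cases (5) forces $m(0,0)=2$. Thus
$$m(0,s)=2d_s=\sum_{s'}N_{ss'}d_{s'}\qquad(s\text{ even}).$$
The odd rows of $N$ vanish, so $M_0=N$.

If $M_q\neq0$ for some $q\ne0$, then (5) shows that row $(q,0)$ has an entry. That entry is tight, and Step 1 applies.

*Step 3. The remaining case.*

Now every tight entry has $r\in\{0,k\}$. By Lemma 2.1(2), the second component of its right label is invertible too. By Lemma 2.1(4), the tight entries of $M_0$ form a group $\Gamma$, and every $M_p$ is invariant under $\Gamma$.

We claim that all entries are tight. Only type $E_7$ needs an argument, and there $\Gamma\subset\{0,16\}^2$. In formula (1) take $\chi_a=d\otimes u_7$ and $\chi_b=d$. This gives
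$$\sum_pd_p^2\sum_{r,s}(M_p)_{rs}\,u_7(r)\,d_s\ \ge0.\tag{6}$$

A tight entry contributes $1$ to the inner sum. Each of $(2,8),(14,8),(8,2),(8,14)$ contributes
$$-\frac1{2\sin70^\circ\sin10^\circ}<-3,$$
and $(8,8)$ contributes twice this amount. The first four have stabilizers of order at most $2$ in $\Gamma$, and $|\Gamma|\le4$. So every $\Gamma$-orbit of non-tight entries contributes less than $-\frac32|\Gamma|$.

Suppose that such an orbit occurs. If $M=1\otimes M_0$, then every inner sum in (6) is negative. Otherwise, by Step 1, the tight entries contribute only $|\Gamma|$ in total, and the left side of (6) is again negative. This proves the claim.

Thus $M_0$ is the indicator function of $\Gamma$. By Step 1, either $M=1\otimes M_0$ or $M_p=0$ for all $p\ne0$.

In every case $M$ is the part of $M'$ lying in a fusion subcategory. This subcategory is generated by $R\boxtimes R$ or by $\Gamma$, possibly together with $P\boxtimes P$. Now (B) completes the proof. ∎

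### 3.2 A counterexample at $c=1$

Let $\mathcal A$ be the $SU(2)_1$ net, on which $SO(3)$ acts faithfully. Let $O\subset SO(3)$ be the rotation group of the cube. The orbifold $\mathcal A^O$ is completely rational [X1] and has $c=1$. The sectors occurring in the vacuum space of $\mathcal A$ form a symmetric subcategory equivalent to $\operatorname{Rep}O$ (cf. [Mü]).

Let $W$ be the sector given by the rotation representation on $\mathbb C^3$.

**Theorem 3.3.** *Take $\mathcal A^O$ as both chiral algebras. Let $M_{00}=M_{W0}=1$, and let all other entries of $M$ vanish. Then $M$ satisfies* (i) *and* (ii), *and spans an extreme ray of the cone of non-negative spatially positive matrices. However, $M$ is not consistent.*

*Proof.* Every $\chi_a$ restricts on $\operatorname{Rep}O$ to evaluation at some rotation. If this rotation has angle $\varphi$, then
$$1+\chi_a(W)=2+2\cos\varphi\ge0 .$$
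By formula (1), condition (i) holds.

Every character of the representation ring of $O$ extends to the whole fusion ring, so $\varphi=\pi$ occurs. Hence any non-negative spatially positive matrix $M^1$ supported on these two entries has $M^1_{00}\ge M^1_{W0}$. Equality holds for $M$, so $M$ is extreme.

Let $C_3\subset O$ be generated by a rotation of order three. The extension $\mathcal A^{C_3}\supset\mathcal A^O$ corresponds to $\operatorname{Fun}(O/C_3)$. Regard the Longo–Rehren (diagonal) model of $\mathcal A^{C_3}$ as a model over $\mathcal A^O$. Its matrix $M'$ is modular invariant by (A), and its vacuum column is $\operatorname{Fun}(O/C_3)$. Thus $M'_{W0}=\dim W^{C_3}=1$, which gives (ii).

If $M$ were consistent, then $1\oplus W$ would be a permutation representation of $O$, by (C). A rotation of order four would then fix $2$ points, while its square would fix none. This is impossible. ∎

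### 3.3 Criteria depending only on $S$ and $T$

One might hope to exclude the last example by adding further numerical conditions. We show that no such amendment makes the conjecture true. As in [D2], we use the fact that charge conjugation preserves $S$ and $T$ but need not come from a braided autoequivalence. The additional task here is to arrange (ii).

Let $Q=\mathbb Z_7\rtimes\mathbb Z_3$ be the non-abelian group of order $21$. Its irreducible representations are $1,\omega,\bar\omega$ of dimension one and $U,\bar U$ of dimension three. Put
$$G=(Q\times Q)\rtimes\mathbb Z_2,\qquad H=\mathbb Z_7\times\mathbb Z_3\subset Q\times Q,$$
where $\mathbb Z_2$ exchanges the factors.

For irreducible $V$ let $V^\uparrow=\operatorname{Ind}_{Q\times Q}^G(V\boxtimes1)$. The $V^\uparrow$ with $V\ne1$ are irreducible and pairwise inequivalent, and $1^\uparrow=1\oplus\mathrm{sgn}$. Define two multiplicity free representations of $G\times G$:
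$$A_+=\bigoplus_VV^\uparrow\boxtimes\bar V^\uparrow,\qquad A_-=\bigoplus_VV^\uparrow\boxtimes V^\uparrow .$$

**Lemma 3.4.**

(1) *Every irreducible constituent of $A_\pm$ occurs exactly once in $\operatorname{Fun}(G/H\times G/H)$.*

(2) *$A_+$ is a transitive permutation representation.*

(3) *$A_-$ is not a transitive permutation representation.*

*Proof.* Ad (1): The characters $1$ and $\mathrm{sgn}$ are trivial on $H$. For $V\ne1$,
$$\dim(V^\uparrow)^H=\dim V^{\mathbb Z_7}+\dim V^{\mathbb Z_3}=1 .$$

Ad (2): The representation $\bigoplus_VV\boxtimes1\boxtimes\bar V\boxtimes1$ of $Q^4$ is the permutation representation on the cosets of $\{(x,y,x,z)\}$. Inducing it to $G\times G$ gives $A_+$.

Ad (3): Suppose that $A_-=\operatorname{Fun}((G\times G)/K)$. All four characters of $(G\times G)/Q^4$ occur in $A_-$, so $K\subset Q^4$. Since $\dim A_-=84$, the index of $K$ in $Q^4$ is $21$. Hence $K_0=K\cap\mathbb Z_7^4$ has index $7$ in $\mathbb Z_7^4$.

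The group $K$ fixes a non-zero vector of $U^\uparrow\boxtimes U^\uparrow$. After conjugating $K$ in $G\times G$, we may assume that it fixes a non-zero vector of the $Q^4$-summand $U\boxtimes1\boxtimes U\boxtimes1$. Some weight of $\mathbb Z_7^4$ in this summand is then trivial on $K_0$. Therefore
$$K_0=\{x\in\mathbb Z_7^4:\ sx_1+tx_3=0\}\qquad\text{for some } s,t\neq0 .$$

Since $K$ normalizes $K_0$, each element of $K$ scales $x_1$ and $x_3$ by the same factor. This says that $\omega\boxtimes1\boxtimes\bar\omega\boxtimes1$ is trivial on $K$. So $\omega^\uparrow\boxtimes\bar\omega^\uparrow$ occurs in $A_-$, contrary to the definition of $A_-$. ∎

**Theorem 3.5.** *There exist a chiral algebra, used on both sides, a modular invariant model with matrix $M'$, matrices $M^+,M^-\sqsubseteq M'$, and a permutation $\pi$ of the sectors such that:*

(1) *$\pi$ fixes the vacuum and preserves $S$, $T$ and $M'$;*

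(2) *$M^-=\pi M^+\pi^{-1}$;*

(3) *$M^+$ is consistent and $M^-$ is not.*

*Proof.* By [EG], there is a chiral algebra $\mathcal A_0$ whose category is the Drinfeld center of $\operatorname{Vec}_G$. This category contains $\operatorname{Rep}G$. The subgroup $H$, with the trivial 2-cocycle, determines a Lagrangian algebra $L_H$ whose part in $\operatorname{Rep}G$ is $\operatorname{Fun}(G/H)$ [D1].

Take $\mathcal A_0\otimes\mathcal A_0$ as the chiral algebra. Let $\ell$ and $a_\pm$ be the multiplicity vectors of $L_H\boxtimes L_H$ and $A_\pm$. Set
$$M'=\ell\,\ell^{\,t},\qquad M^\pm=a_\pm a_\pm^{\,t}.$$
Then $M'$ belongs to a modular invariant model, and $M^\pm\sqsubseteq M'$ by Lemma 3.4(1).

Let $\pi$ be charge conjugation on the second factor $\mathcal A_0$. It preserves $S$ and $T$. It fixes $\ell$, because $L_H$ is self-dual, and it exchanges $a_+$ and $a_-$. This proves (1) and (2).

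By Lemma 3.4(2), $A_+$ is a connected étale algebra, so $M^+$ is consistent. If $M^-$ were consistent, then (B) and (C) would make $A_-$ a transitive permutation representation. This contradicts Lemma 3.4(3). ∎

**Corollary 3.6.** *Consider any condition on $(S,T,M,M')$ that is invariant under relabelling of the sectors and holds for every consistent $M\sqsubseteq M'$. This condition, together with* (ii), *does not imply that $M$ is consistent.*

*Proof.* The condition holds for $M^+$. After relabelling by $\pi$, it holds for $M^-$. ∎
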